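\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\F}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{conjecture}{Conjecture}[section]

\title{Nonlinear Roth theorems for monomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under conditions only on greatest common divisors with $p-1$, we show that a dense subset of $\F$ contains the expected number of progressions $x,\ x+ay^k,\ x+by^l$, however large the exponents. In particular Roth's theorem holds for $x,\ x+y,\ x+by^l$ uniformly over all power permutations $by^l$ other than the identity.
\end{abstract}

\maketitle

\section{Introduction}

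Let $p$ be an odd prime, $a,b\in\F^*$, and $k,l$ integers. We consider the progressions
\begin{equation}\label{prog}
x,\quad x+ay^k,\quad x+by^l,\qquad x\in\F,\ y\in\F^*,
\end{equation}
and, for $f_1,f_2:\F\to\mathbb C$, the averages
$$\cA(f_1,f_2)(x)=\frac1{p-1}\sum_{y\in\F^*}f_1(x+ay^k)f_2(x+by^l).$$
Throughout, $\E$ denotes an average, $\|f\|=(\E|f|^2)^{1/2}$, and $e_p(x)=e^{2\pi ix/p}$. Implied constants are absolute unless a dependence is shown.

Bourgain and Chang \cite{BC} proved that
\begin{equation}\label{smooth}
\|\cA(f_1,f_2)-\E f_1\,\E f_2\|\ll p^{-\delta}\|f_1\|\,\|f_2\|,
\end{equation}
with $\delta=1/10$, for the pairs $(y,y^2)$ and $(y,y^{-1})$, and asked which other pairs of polynomials or rational functions have this property. Peluse \cite{P1} treated linearly independent polynomials with zero constant term, and Dong, Li and Sawin \cite{DLS} obtained $\delta=1/8$ for these. See Hong and Lim \cite{HL} for rational functions, Kavrut and Wu \cite{KW} and Lewko \cite{Lewko} for improvements in the quadratic case, Peluse \cite{P2} for longer progressions, and \cite{HLY,LSTW} for corners.

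In all of this work the degrees are fixed and the constants depend on them. A typical exponent mod $p-1$, however, has size comparable to $p$, and then even Weil's bound for
\begin{equation}\label{defK}
K(\xi,\eta)=\frac1{p-1}\sum_{y\in\F^*}e_p(a\xi y^k+b\eta y^l)
\end{equation}
is trivial. Bourgain \cite{B1} showed that these sums nevertheless admit a power saving, under conditions on greatest common divisors alone. His theorem is the case of \eqref{smooth} in which $f_1$ and $f_2$ are additive characters. For general functions and unrestricted exponents we know of no earlier nontrivial bound, even for the progression $x,x+y,x+y^l$. The criterion in \cite[Theorem 1.1]{DLS} does not apply, since it needs a saving of more than $p^{1/4}$ in \eqref{defK}, together with cancellation in products of four such sums.

Here we settle the problem of removing the dependence on the degree for monomials. The relevant parameters are
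$$g_1=\gcd(k,p-1),\qquad g_2=\gcd(l,p-1),\qquad g=\gcd(k,l,p-1),$$
and above all
$$d=\gcd(k-l,p-1).$$
Large values of these give real obstructions.

\begin{example}\label{ex1}
(a) If $a=b$, there are $f_1,f_2$ of norm $1$ with
$$\|\cA(f_1,f_2)-\E f_1\,\E f_2\|\ge\sqrt{gd/p}-1/p.$$

(b) If $p\equiv1$ mod $4$, there is a set of size $p\exp(-O(\sqrt{\log p}))$ containing no progression $x,\ x+y,\ x+y^{(p+1)/2}$ with distinct terms.

(c) If $l=(p-1)/2$, there is a set of size $(p-1)/2$ containing no progression \eqref{prog}.
\end{example}

Our main result is that, when $g_1$ and $g_2$ are small, the term in (a) is all that has to be added to \eqref{smooth}.

\begin{theorem}\label{main}
There is an absolute constant $\delta>0$ such that, whenever $g_1,g_2\le p^\delta$,
$$\|\cA(f_1,f_2)-\E f_1\,\E f_2\|\ll\Delta\,\|f_1\|\,\|f_2\|,\qquad \Delta=\sqrt{gd/p}+p^{-\delta}.$$
\end{theorem}

Write $N(A_0,A_1,A_2)$ for the number of pairs $(x,y)$ for which the three terms of \eqref{prog} lie in $A_0,A_1,A_2$ respectively. Theorem \ref{main} and the Cauchy--Schwarz inequality give
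\begin{equation}\label{count}
N(A_0,A_1,A_2)=\frac{p-1}{p^2}|A_0||A_1||A_2|+O\left(\Delta\sqrt{p|A_0||A_1||A_2|}\right).
\end{equation}
At most $d$ values of $y$ have $ay^k=by^l$, unless the two monomials agree identically, in which case $d=p-1$. So every set of size at least a suitable constant times $\Delta^{2/3}p$ contains a progression with distinct terms.

For counting in dense sets, $g_1$ and $g_2$ may be almost as large as $p$.

\begin{theorem}\label{asym}
Let $\delta$ be as in Theorem \ref{main}. For each $\ve>0$ there is a $\delta'>0$ such that, if
\begin{equation}\label{hyp}
g\le p^{\delta/2},\qquad g_1,g_2\le p^{1-\ve},
\end{equation}
then
$$N(A_0,A_1,A_2)=\frac{|A_0||A_1||A_2|}{p}+O_\ve\left(p^2\left(\sqrt{gd/p}+p^{-\delta'}\right)\right).$$
\end{theorem}

If we ask only for a positive proportion of the progressions, no condition on $d$ is needed.

\begin{theorem}\label{roth}
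For all $\rho,\ve>0$ there are $c>0$ and $p_0$ with the following property. Suppose that $p>p_0$, that \eqref{hyp} holds, and that $ay^k\ne by^l$ for some $y\in\F^*$. If $|A|\ge\rho p$, then for at least $cp^2$ pairs $(x,y)$ the terms of \eqref{prog} are distinct elements of $A$.
\end{theorem}

When $a=k=1$ and $by^l$ is a permutation of $\F^*$, we have $g=g_1=g_2=1$. Thus the progressions $x,x+y,x+by^l$ have their expected frequency in dense sets whenever $\gcd(l-1,p-1)=o(p)$, and occur with positive frequency whenever $by^l$ is not the identity. Our $\delta$ is very small, so for fixed degrees the bounds quoted above remain stronger.

Small $d$ is treated in Section \ref{small}, where we split the Fourier coefficients of $f_1$ and $f_2$ by size, as in \cite{BC}. For the small coefficients we average over the symmetries $K(\lambda^k\xi,\lambda^l\eta)=K(\xi,\eta)$. This adapts an argument of Green and Sanders \cite[Section 2]{GS} for the pattern $x,y,x+y,xy$, which builds on Gowers \cite{Gowers}. The large coefficients are handled by a sum-product estimate. In both cases we test against the dual function, as in \cite{P2}. Large $d$ is treated in Section \ref{large}, using the reduction of a monomial to linear maps on cosets from Alsulmi et al.\ \cite[Section 4]{Als}. The theorems are deduced in Section \ref{proofs} and the examples are verified in Section \ref{examples}.

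\section{Limitations and Conjectures}

One might hope that \eqref{smooth} holds along any curve whose exponential sums are small. The shift-and-add property of maximal length sequences shows that this fails for Mersenne primes.

\begin{example}\label{ex2}
Let $p=2^n-1$ be prime, let $z$ generate $\mathbb F_{2^n}^*$, and define $\phi:\F^*\to\F^*$ by $z^{\phi(y)}=1+z^y$. Then
$$\Big|\sum_{y\ne0}e_p(\xi y+\eta\phi(y))\Big|\le\sqrt{p+1}\qquad\text{for all }(\xi,\eta)\ne(0,0).$$
Yet there is an $f:\F\to\{\pm1\}$ with $\E f=-1/p$ and $f(x+y)f(x+\phi(y))=f(x)$ for all $x$ and all $y\ne0$.
\end{example}

The extra property of monomials that we use is their homogeneity. We expect it to suffice in the full range of Bourgain's theorem.

\begin{conjecture}\label{conj}
Fix $m\ge2$ and $\ve>0$. Suppose that $a_1,\dots,a_m\in\F^*$, and that $\gcd(k_i,p-1)$ and $\gcd(k_i-k_j,p-1)$, $i\ne j$, are all at most $p^{1-\ve}$. Then a set of size $\rho p$ contains $x,x+a_1y^{k_1},\dots,x+a_my^{k_m}$ for $(\rho^{m+1}+o(1))p^2$ pairs $(x,y)$.
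\end{conjecture}

Theorem \ref{asym} proves this for $m=2$ when $g\le p^{\delta/2}$. We do not settle the remaining cases.

\section{Progressions for small $d$}\label{small}

\begin{theorem}\label{smalld}
There is an absolute constant $0<\delta\le1/20$ such that, if $g_1,g_2\le p^\delta$ and $d\le p^{9/10}$, then
$$\|\cA(f_1,f_2)-\E f_1\,\E f_2\|\ll p^{-\delta}\|f_1\|\,\|f_2\|.$$
\end{theorem}

We rely on two theorems of Bourgain.

\begin{theorem}[\cite{B1}]\label{binomial}
For each $\ve>0$ there is a $\tau(\ve)>0$ such that, if $\gcd(m,p-1)$, $\gcd(n,p-1)$ and $\gcd(m-n,p-1)$ are at most $p^{1-\ve}$ and $(u,v)\ne(0,0)$, then
$$\sum_{y\in\F^*}e_p(uy^m+vy^n)\ll_\ve p^{1-\tau(\ve)}.$$
When $v=0$ only the condition on $\gcd(m,p-1)$ is required.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{B2}}]\label{multi}
For $0<\ve<1/4$ and $r\ge2$ there is a $c>0$ such that, if $p$ is large and $X_1,\dots,X_r\subseteq\F$ satisfy $|X_i|>p^\ve$ and $\prod|X_i|>p^{1+\ve}$, then
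$$\Big|\sum_{x_1\in X_1,\dots,x_r\in X_r}e_p(x_1\cdots x_r)\Big|\le p^{-c}\prod|X_i|.$$
\end{theorem}

We write $\|u\|_1$ and $\|u\|_2$ for the norms with respect to counting measure, and
$$\hat u(\xi)=\frac1p\sum_su(s)e_p(-\xi s),\qquad \tilde u=p^{1/2}\hat u,$$
so that $\|\hat u\|_2=\|u\|$ and $\|\tilde u\|_2=\|u\|_2$. Put
$$V_{u,v}(h,\theta)=\sum_su(s+h)\overline{v(s)}e_p(\theta s).$$
The first lemma comes from the familiar self-duality of this ambiguity function.

\begin{lemma}\label{amb}
If $\|u\|_2,\|v\|_2\le1$ and $z$ is a random point of $\F^2$, then
$$\E|V_{u,v}(z)|^2\le\frac1p+\max_{w\ne0}|\E\,e_p(w\cdot z)|.$$
Moreover $\sum_{z\in\F^2}|V_{u,v}(z)|^2=p\|u\|_2^2\|v\|_2^2$.
\end{lemma}

\begin{proof}
Let $u_t(s)=u(s)\overline{u(s+t)}$ and define $v_t$ likewise. Then
$$|V_{u,v}(h,\theta)|^2=\sum_te_p(-t\theta)\sum_su_t(s+h)\overline{v_t(s)}
=\sum_{t,\omega}\widetilde{u_t}(\omega)\overline{\widetilde{v_t}(\omega)}\,e_p(\omega h-t\theta).$$
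The coefficient with $t=\omega=0$ is $\|u\|_2^2\|v\|_2^2/p$. Since $\sum_t\|u_t\|_2^2=\|u\|_2^4$, the absolute values of all the coefficients sum to at most $1$. Both claims follow.
\end{proof}

The second lemma is an asymmetric sum-product estimate. For related results see Murphy \cite{Murphy}.

\begin{lemma}\label{affine}
For each $0<\ve<1/4$ there is a $c(\ve)>0$ such that the following holds for large $p$. Let $\nu$ and $\mu$ be probability measures on $\F$ and $\F^*$, both bounded by $p^{-\ve}$, with $\mu(t)=\mu(1/t)$. Let $w\ge0$ have $\|w\|_2\le1$, and put $\psi(\eta)=\sum_\xi\nu(\xi+\eta)w(\xi)$. Then
$$\sum_{t\ne0}\mu(t)\sum_\eta\psi(\eta)\psi(t\eta)\le\frac{\|w\|_1^2}p+p^{-c(\ve)}.$$
\end{lemma}

\begin{proof}
With $\Phi(x)=\sum_s\nu(s)e_p(-xs)$ we have $\tilde\psi(x)=\Phi(x)\tilde w(-x)$. By Parseval's identity the left side is
$$\sum_{t\ne0}\mu(t)\sum_x\tilde\psi(x)\overline{\tilde\psi(x/t)}.$$
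The terms with $x=0$ give $\|w\|_1^2/p$. The others give at most $\|S\|_{\op}$, where
$$S(x,x')=|\Phi(x)|\,\mu(x/x')\,|\Phi(x')|,\qquad x,x'\in\F^*.$$

Let $n=\lceil2/\ve\rceil$. Since $S$ is symmetric and nonnegative, $\|S\|_{\op}^n$ is at most the largest row sum of $S^n$. We bound every factor $|\Phi|$ in this row sum by $1$, except the last. Taking independent $t_1,\dots,t_n$ with law $\mu$ and $s,s'$ with law $\nu$, we get
$$\|S\|_{\op}^{2n}\le\max_{x\ne0}\E|\Phi(xt_1\cdots t_n)|^2=\max_{x\ne0}\E\,e_p\big(t_1\cdots t_n\,x(s-s')\big).$$
The $n+1$ independent variables $t_1,\dots,t_n,x(s-s')$ all have laws bounded by $p^{-\ve}$. Each such law is a convex combination of uniform measures on sets of size $\lfloor p^\ve\rfloor>p^{\ve/2}$. Theorem \ref{multi}, with $\ve/2$ and $r=n+1$, now gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smalld}]
We may suppose that $p$ is large and that $\|f_1\|=\|f_2\|=1$. The positive constants $\delta_1,\dots,\delta_4$ below are absolute and do not depend on $\delta$, which is chosen last and will satisfy $\delta\le\delta_1/8$.

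By Theorem \ref{binomial} there is a $\delta_1\le1/10$ with
$$\kappa:=\max_{(\xi,\eta)\ne(0,0)}|K(\xi,\eta)|\le p^{-\delta_1}.$$
Orthogonality gives
\begin{equation}\label{orth}
\sum_\xi|K(\xi,\eta)|^2\le2g_1,\qquad\sum_\eta|K(\xi,\eta)|^2\le2g_2,\qquad\sum_{\xi,\eta}|K(\xi,\eta)|^2\le2gp,
\end{equation}
and the substitution $y\mapsto\lambda y$ gives
\begin{equation}\label{inv}
K(\lambda^k\xi,\lambda^l\eta)=K(\xi,\eta),\qquad\lambda\in\F^*.
\end{equation}

For $\alpha,\beta:\F\to\mathbb C$ define
$$D_{\alpha,\beta}(s)=\sum_{\xi+\eta=s}K(\xi,\eta)\alpha(\xi)\beta(\eta).$$
The Fourier transform of $\cA(f_1,f_2)$ is $D_{\hat f_1,\hat f_2}$. The term $\xi=\eta=0$ gives $\E f_1\,\E f_2$, and the other terms with $\xi\eta=0$ have total norm at most $2\kappa$. So it is enough to bound
$$\sigma=\|D_{\alpha,\beta}\|_2\qquad\text{when}\qquad\|\alpha\|_2,\|\beta\|_2\le1,\quad\alpha(0)=\beta(0)=0.$$

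Let $B\ge1$. We shall show that
\begin{equation}\label{flat}
\sigma\ll Bp^{\delta-\delta_3/8}\qquad\text{if }|\alpha|,|\beta|\le Bp^{-1/2}\text{ everywhere},
\end{equation}
and that
\begin{equation}\label{sparse}
\sigma\ll p^{\delta}\big(B^{-1/2}+p^{-\delta_4}\big)\qquad\text{if $\alpha$ or $\beta$ has at most $p/B^2$ nonzero values},
\end{equation}
where $\delta_3,\delta_4\le\delta_1/8$. In proving these we may assume that $\sigma\ge p^{-\delta_1/8}$. Put $D=D_{\alpha,\beta}$ and $\gamma=\overline D/\sigma$, so that $\|\gamma\|_2=1$ and
\begin{equation}\label{dual}
\sigma=\sum_{\xi,\eta}K(\xi,\eta)\alpha(\xi)\beta(\eta)\gamma(\xi+\eta).
\end{equation}

\vspace{1ex}
\noindent{\bf The dual function.}
The Cauchy--Schwarz inequality gives $|D(s)|\le\kappa$. We claim also that
\begin{equation}\label{quad}
p^{-1/2}\Big|\sum_sD(s)e_p(rs^2+xs)\Big|\le2p^{-\delta_1/2}\qquad\text{for all }r,x\in\F.
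\end{equation}
If $r=0$, the sum is $\cA(F_1,F_2)(x)$, where $\hat F_1=\alpha$ and $\hat F_2=\beta$. By Cauchy--Schwarz in $y$ this has absolute value at most $2\sqrt{g_1g_2}\le2p^\delta$, which is enough.

If $r\ne0$, expand $r(\xi+\eta)^2+x(\xi+\eta)$ and absorb the terms in one variable into $\alpha$ and $\beta$, calling the results $\alpha'$ and $\beta'$. Put
$$u(s)=p^{-1/2}\sum_\eta\beta'(\eta)e_p(2r\eta s),\qquad v=\overline{\alpha'}.$$
Both have $\ell^2$ norm at most $1$, and the left side of \eqref{quad} equals
$$p^{-1/2}\Big|\E_y\sum_{\xi,\eta}\alpha'(\xi)\beta'(\eta)e_p(2r\xi\eta+a\xi y^k+b\eta y^l)\Big|
=\big|\E_yV_{u,v}\big(by^l/(2r),\,ay^k\big)\big|.$$
By Lemma \ref{amb} this is at most $(1/p+\kappa)^{1/2}$, proving \eqref{quad}.

Now let $W=|V_{\gamma,\gamma}|^2$, so that $W(0)=1$ and $\sum_zW(z)=p$. Writing $\gamma_r(s)=\gamma(s)e_p(rs^2)$, Parseval's identity gives
$$\sum_\theta W(0,\theta)=p\sum_s|\gamma(s)|^4,\qquad\sum_hW(h,2rh)=p\sum_x|\widetilde{\gamma_r}(x)|^4.$$
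Hence, by \eqref{quad} and $|D|\le\kappa$, every line $\ell$ through the origin of $\F^2$ satisfies
\begin{equation}\label{line}
\sum_{z\in\ell}W(z)\le4p^{1-\delta_1}\sigma^{-2}\le4p^{1-3\delta_1/4}.
\end{equation}

\vspace{1ex}
\noindent{\bf Small Fourier coefficients.}
Suppose that $|\alpha|,|\beta|\le Bp^{-1/2}$. For $\lambda\in\F^*$ put
$$F_\lambda(\xi,\eta)=\alpha(\lambda^k\xi)\beta(\lambda^l\eta)\gamma(\lambda^k\xi+\lambda^l\eta).$$
By \eqref{inv} and \eqref{dual} we have $\sigma=\sum_{\xi,\eta}K\,\E_\lambda F_\lambda$. So by \eqref{orth},
$$\sigma^2\le2gp\,\|\E_\lambda F_\lambda\|_2^2=2gp\,\E_\lambda\sum_{\xi,\eta}F_1(\xi,\eta)\overline{F_\lambda(\xi,\eta)}.$$
The last sum is the bilinear form with matrix
$$M_\lambda(\xi,\eta)=\gamma(\xi+\eta)\overline{\gamma(\lambda^k\xi+\lambda^l\eta)},$$
evaluated at the vectors $\alpha(\xi)\overline{\alpha(\lambda^k\xi)}$ and $\beta(\eta)\overline{\beta(\lambda^l\eta)}$. Each of these has $\ell^2$ norm at most $Bp^{-1/2}$, so
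\begin{equation}\label{toM}
\sigma^2\le2gB^2\,\E_\lambda\|M_\lambda\|_{\op}.
\end{equation}

The rows and columns of $M_\lambda$ have $\ell^1$ norm at most $1$, so $\|M_\lambda\|_{\op}\le1$. We use this for the $d$ values of $\lambda$ with $\lambda^k=\lambda^l$. For the other $\lambda$, the map $(\xi,\eta)\mapsto(\xi+\eta,\lambda^k\xi+\lambda^l\eta)$ is a bijection of $\F^2$. Therefore
$$\|M_\lambda\|_{\op}^4\le\operatorname{tr}\big((M_\lambda M_\lambda^*)^2\big)=\sum_{h,t}R(h,t)\overline{R(\lambda^kh,\lambda^lt)},$$
where
$$R(h,t)=\sum_s\gamma(s)\overline{\gamma(s+h)}\,\overline{\gamma(s+t)}\gamma(s+h+t).$$
Since $W(h,\theta)=\sum_tR(h,t)e_p(\theta t)$, Parseval's identity in $t$ turns this into
$$\|M_\lambda\|_{\op}^4\le\frac1p\sum_{h,\theta}W(h,\theta)W(\lambda^kh,\lambda^{-l}\theta).$$
Averaging over $\lambda$ and separating the origin gives
\begin{equation}\label{toW}
\E_\lambda\|M_\lambda\|_{\op}^4\le\frac d{p-1}+\frac1p+\max_{(h,\theta)\ne(0,0)}\E_\lambda W(\lambda^kh,\lambda^{-l}\theta).
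\end{equation}

Let $L'=(p-1)/\gcd(k+l,p-1)$, the number of values of $\lambda^{k+l}$. Suppose first that $h\theta=0$ or $L'\le p^{\delta_1/2}$. Then the points $(\lambda^kh,\lambda^{-l}\theta)$ lie on at most $p^{\delta_1/2}$ lines through the origin, and each arises from at most $p^\delta$ values of $\lambda$. By \eqref{line} the average in \eqref{toW} is
$$\ll p^{\delta-1}\,p^{\delta_1/2}\,p^{1-3\delta_1/4}\le p^{-\delta_1/8}.$$

Otherwise $h\theta\ne0$ and $\gcd(k+l,p-1)<p^{1-\delta_1/2}$. Now Theorem \ref{binomial} applies to the exponents $k$ and $-l$. By Lemma \ref{amb} the average is $\ll1/p+p^{-\delta_2}$, where $\delta_2=\tau(\delta_1/2)$.

Put $\delta_3=\min(\delta_1/8,\delta_2)$. Since $d\le p^{9/10}$, the right side of \eqref{toW} is $\ll p^{-\delta_3}$. Thus \eqref{toM} and H\"older's inequality give $\sigma^2\ll B^2p^{\delta-\delta_3/4}$, and \eqref{flat} follows.

\vspace{1ex}
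\noindent{\bf Large Fourier coefficients.}
By symmetry we may suppose that it is $\alpha$ which has at most $p/B^2$ nonzero values. Put
$$w=|\alpha|,\qquad\nu=|\gamma|^2,\qquad\psi(\eta)=\sum_\xi\nu(\xi+\eta)w(\xi).$$
Then $\|w\|_1^2\le p/B^2$, and $\nu$ is a probability measure bounded by $\kappa^2/\sigma^2\le p^{-\delta_1}$. Applying Cauchy--Schwarz in $\xi$ to \eqref{dual} gives
$$\sigma\le\sum_{\eta\ne0}|\beta(\eta)|\,\psi(\eta)^{1/2}\Big(\sum_\xi|K(\xi,\eta)|^2w(\xi)\Big)^{1/2}.$$
Two more applications, first in $\eta$ and then in $\xi$, give
\begin{equation}\label{toQ}
\sigma^4\le\sum_\xi\Big(\sum_{\eta\ne0}|K(\xi,\eta)|^2\psi(\eta)\Big)^2=\sum_{\eta,t\ne0}Q(\eta,t\eta)\psi(\eta)\psi(t\eta),
\end{equation}
where
$$Q(\eta,\eta')=\sum_\xi|K(\xi,\eta)|^2|K(\xi,\eta')|^2,\qquad\eta,\eta'\in\F^*.$$

By \eqref{orth} the entries of the symmetric matrix $Q$ are at most $2g_1\kappa^2$, and its row sums are at most $4g_1g_2$. By \eqref{inv} we have $Q(\lambda^l\eta,\lambda^l\eta')=Q(\eta,\eta')$. Hence
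$$Q(\eta,t\eta)\le P(t):=\frac{g_2}{p-1}\sum_{\eta'\ne0}Q(\eta',t\eta'),$$
since $(p-1)/g_2$ of the terms on the right equal $Q(\eta,t\eta)$. With $G=4g_1g_2^2$ we have
$$P(t)=P(1/t),\qquad P(t)\le G\kappa^2,\qquad\sum_{t\ne0}P(t)\le G.$$
Adding a suitable nonnegative constant to $P/G$ produces a probability measure $\mu$ on $\F^*$ with $\mu(t)=\mu(1/t)$ and
$$P/G\le\mu\le\kappa^2+\frac1{p-1}\le p^{-\delta_1}.$$
Now \eqref{toQ} and Lemma \ref{affine} give
$$\sigma^4\le4p^{3\delta}\big(B^{-2}+p^{-c(\delta_1)}\big).$$
This proves \eqref{sparse} with $\delta_4=\min(c(\delta_1)/4,\delta_1/8)$.

\vspace{1ex}
\noindent{\bf Choice of parameters.}
For general $\alpha$ write $\alpha=\alpha_1+\alpha_2$, where $\alpha_2$ is the restriction of $\alpha$ to the set on which $|\alpha|>Bp^{-1/2}$. This set has at most $p/B^2$ elements. Split $\beta$ in the same way. Then
$$D_{\alpha,\beta}=D_{\alpha_1,\beta_1}+D_{\alpha_2,\beta}+D_{\alpha_1,\beta_2},$$
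and \eqref{flat} and \eqref{sparse} with $B=p^{\delta_3/12}$ give
$$\sigma\ll p^\delta\big(p^{-\delta_3/24}+p^{-\delta_4}\big).$$
The theorem follows on taking $\delta=\frac12\min(\delta_3/24,\delta_4)$.
\end{proof}

\section{Progressions for large $d$}\label{large}

Put $L=(p-1)/d$.

\begin{theorem}\label{larged}
For all $a,b,k,l$,
$$\|\cA(f_1,f_2)-\E f_1\,\E f_2\|\ll\left(\sqrt{gd/p}+gLp^{-1/4}\right)\|f_1\|\,\|f_2\|.$$
\end{theorem}

The subgroup $H=\{z^k:z^d=1\}$ has order $d/g$ and index $gL$. The ratio
$$C(y)=(b/a)y^{l-k}$$
is unchanged when $y$ is multiplied by a $d$th root of unity, and it takes each value in a set $\mathcal C$ of size $L$ equally often. Replacing $y$ by $yz$ and averaging over $z^d=1$, we find that $\cA(f_1,f_2)=\E_y\cA_y$, where
\begin{equation}\label{Ay}
\cA_y(x)=\E_{h\in H}f_1(x+ay^kh)f_2(x+C(y)ay^kh).
\end{equation}
We compare this with the linear average
$$\Lambda_C(x)=\E_{t\in\F}f_1(x+t)f_2(x+Ct).$$

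\begin{lemma}\label{linear}
If $C(y)\ne1$, then $\|\cA_y-\Lambda_{C(y)}\|\ll gLp^{-1/4}\|f_1\|\,\|f_2\|$.
\end{lemma}

\begin{proof}
Write $C=C(y)$ and take $\|f_1\|=\|f_2\|=1$. Summing over the $gL$ multiplicative characters $\chi$ that are trivial on $H$, with $\chi(0)=0$, we have
$$\cA_y=\frac p{p-1}\sum_\chi\overline\chi(ay^k)S_\chi,\qquad S_\chi(x)=\E_{t\in\F}\,\chi(t)f_1(x+t)f_2(x+Ct).$$
The principal character contributes $\Lambda_C+(\Lambda_C-f_1f_2)/(p-1)$. Here $\|\Lambda_C\|\le1$ and $\|f_1f_2\|\le p^{1/2}$, so the second term has norm $O(p^{-1/2})$.

For nonprincipal $\chi$ put $u_j(s)=f_1(s)\overline{f_1(s+j)}$ and $v_j(s)=f_2(s)\overline{f_2(s+Cj)}$. Then
$$\|S_\chi\|^2=\E_{j\in\F}\,\E_{x,t}\,\chi(t)\overline\chi(t+j)u_j(x+t)v_j(x+Ct).$$
Since $C\ne1$, the variables $x+t$ and $x+Ct$ are independent, and $j=0$ contributes at most $1/p$. For $j\ne0$ the inner average is
$$\sum_\xi\widehat{u_j}(\xi)\widehat{v_j}(-\xi)\,\E_t\,\chi(t)\overline\chi(t+j)e_p((1-C)\xi t).$$
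Weil's bound \cite{Weil} shows that the average over $t$ has absolute value at most $2p^{-1/2}$, so the whole expression is at most $2p^{-1/2}\|u_j\|\,\|v_j\|$ in absolute value. As $\E_j\|u_j\|^2=\E_j\|v_j\|^2=1$, we get $\|S_\chi\|^2\le1/p+2p^{-1/2}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{larged}]
Again take $\|f_1\|=\|f_2\|=1$.

\vspace{1ex}
\noindent{\bf Degenerate terms.}
A proportion at most $1/L$ of the $y$ have $C(y)=1$. For these, $\cA_y$ is the average of $f_1f_2$ over a translate of a coset of $H$. Young's inequality gives
$$\|\cA_y\|\le\sqrt{p/|H|}\;\E|f_1f_2|\le\sqrt{gp/d}.$$
Together they contribute $O(\sqrt{gd/p})$.

\vspace{1ex}
\noindent{\bf Linear terms.}
By Lemma \ref{linear}, and up to an error of norm $O(gLp^{-1/4})$, the other $y$ contribute
$$\frac1L\sum_{C\in\mathcal C\setminus\{1\}}\Lambda_C(x)=\frac1L\sum_{C\in\mathcal C\setminus\{1\}}\sum_\eta\hat f_1(-C\eta)\hat f_2(\eta)e_p((1-C)\eta x).$$
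The terms with $\eta=0$ give $\E f_1\,\E f_2+O(1/L)$. By duality the norm of the rest is at most
$$\frac1L\sum_{\eta\ne0}|\hat f_2(\eta)|\sum_{C\in\mathcal C\setminus\{1\}}|\hat f_1(-C\eta)|\,|\gamma((1-C)\eta)|$$
for some $\gamma$ with $\|\gamma\|_2=1$. By Cauchy--Schwarz in $C$ and then in $\eta$, this is at most
$$\frac1L\Big(\sum_{C\in\mathcal C\setminus\{1\}}\sum_\eta|\gamma((1-C)\eta)|^2\Big)^{1/2}\le L^{-1/2}\ll\sqrt{d/p}.\qedhere$$
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{asym} and \ref{roth}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Theorem \ref{smalld}, which covers $d\le p^{9/10}$. If $d>p^{9/10}$, then $L<p^{1/10}$ and
\begin{equation}\label{gL}
gLp^{-1/4}\le p^{1/20+1/10-1/4}=p^{-1/10},
\end{equation}
so the result follows from Theorem \ref{larged}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
If $g_1,g_2\le p^\delta$, use \eqref{count}. Otherwise we may suppose by symmetry that $g_2>p^\delta$. By Parseval's identity and the monomial case of Theorem \ref{binomial}, a subgroup $J$ of $\F^*$ of index at most $p^{1-\ve}$ satisfies
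\begin{equation}\label{subgroup}
\|\E_{h\in J}f(\cdot+uh)-\E f\|\ll_\ve p^{-\tau(\ve)}\|f\|,\qquad u\ne0.
\end{equation}

Let $f_i$ be the characteristic function of $A_i$, and let $J=\{z^k:z^l=1\}$. This subgroup has order $g_2/g>p^{\delta/2}$. Replacing $y$ by $yz$ with $z^l=1$ and averaging gives
$$\cA(f_1,f_2)(x)=\E_y\,f_2(x+by^l)\,\E_{h\in J}f_1(x+ay^kh).$$
Since $|f_2|\le1$, by \eqref{subgroup} we may replace the inner average by $\E f_1$, with an error of norm $O(p^{-\tau(\delta/2)})$. The $l$th powers have index $g_2\le p^{1-\ve}$, so we may then replace $\E_yf_2(x+by^l)$ by $\E f_2$, with an error of norm $O_\ve(p^{-\tau(\ve)})$. Finally we sum over $x\in A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roth}]
The terms of \eqref{prog} are distinct exactly when $C(y)\ne1$. If $d\le p^{9/10}$, then $\sqrt{gd/p}\le p^{-1/40}$, and Theorem \ref{asym} gives $N(A,A,A)\ge\rho^3p^2/2$ for large $p$. At most $dp\le p^{19/10}$ of these pairs have $C(y)=1$.

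Suppose now that $d>p^{9/10}$. We use Green's removal lemma \cite[Theorem 1.5]{Green}, which provides a $c_0=c_0(\rho)>0$ with the following property. If three subsets of $\F$ contain fewer than $c_0p^2$ solutions of $z_0+z_1+z_2=0$, then all solutions can be destroyed by deleting fewer than $\rho p$ elements in total.

For $C\ne0,1$, apply this to the sets $(C-1)A$, $-CA$ and $A$. They contain the $|A|$ pairwise disjoint solutions $((C-1)x,-Cx,x)$, and hence at least $c_0p^2$ solutions. These correspond to the pairs $(x,t)$ with $x,x+t,x+Ct\in A$. So, with $f_1=f_2=1_A$, we have $\E(1_A\Lambda_C)\ge c_0$, uniformly in $C$.

By Lemma \ref{linear} and \eqref{gL}, for large $p$ we get $\E(1_A\cA_y)\ge c_0/2$ whenever $C(y)\ne1$. At least half of all $y$ have $C(y)\ne1$. This is clear if $L\ge2$, and holds by hypothesis if $L=1$. These $y$ form a union of cosets of the $d$th roots of unity, so by \eqref{Ay} the number of pairs to be counted is
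$$p\sum_{y:\,C(y)\ne1}\E(1_A\cA_y)\ge\frac{c_0}4\,p(p-1).\qedhere$$
\end{proof}

\section{Proofs of Examples \ref{ex1} and \ref{ex2}}\label{examples}

\begin{proof}[Proof of Example \ref{ex1}]
(a) Let $f_1=f_2=p^{1/2}1_{\{0\}}$, so that $\E f_1\,\E f_2=1/p$. Only the $y$ with $y^d=1$ contribute to $\cA(f_1,f_2)$, which equals $gp/(p-1)$ on the $d/g$ points of $-aH$ and vanishes elsewhere.

(b) Since $y^{(p+1)/2}=\pm y$, a progression with distinct terms has the form $x,x+y,x-y$. A set of Behrend \cite{Behrend} in $[1,p/2]$ contains none of these.

(c) Here $by^l=\pm b$, and no two elements of $\{2b,4b,\dots,(p-1)b\}$ differ by $b$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
Let $\chi$ be the character of $\mathbb F_{2^n}^*$ with $\chi(z)=e_p(1)$. The sum in question is the Jacobi sum $\sum_{w\ne0,1}\chi^\xi(w)\chi^\eta(1+w)$, of absolute value at most $2^{n/2}$. The function $f(x)=(-1)^{\operatorname{Tr}(z^x)}$ has mean $-1/p$, and the identity follows from $z^{x+y}+z^{x+\phi(y)}=z^x$.
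\end{proof}

\end{document}
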